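\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of the existence of asymptotic speed]
{A short proof of the existence of asymptotic speed for birth and spread
type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Giga, Mitake, Ohtsuka and Tran that
solutions of degenerate parabolic equations with a nonnegative source have an
asymptotic speed. The proof rests on one two-sided comparison inequality, and
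it also bounds the solution from below up to an error independent of time.
We then show that, for three model equations, the theorem can be applied
without any gradient estimate.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the Cauchy problem
\[
{\rm (C)}\qquad
\begin{cases}
u_t+F(Du,D^2u)=f(x) & \text{in } \R^n\times(0,\infty),\\
u(\cdot,0)=u_0 & \text{on } \R^n,
\end{cases}
\]
which includes the birth and spread model of crystal growth \cite{GMT,GMOT}.
The setting is that of \cite{GMOT}. Write $\bS^n$ for the real symmetric
matrices of size $n$. The operator $F:(\R^n\setminus\{0\})\times\bS^n\to\R$ is
continuous and nonincreasing in its matrix argument, and its semicontinuous
envelopes satisfy $F_*(0,0)=F^*(0,0)=0$. The source satisfies
\[
f\ge0,\qquad M:=\sup_{\R^n}f<\infty,
\]
and $u_0$ belongs to $\BUC(\R^n)$, the space of bounded uniformly continuous
functions. Solutions are understood in the viscosity sense.

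Giga, Mitake, Ohtsuka and Tran \cite[Theorem 3.3]{GMOT} proved that, under
assumptions (A1)--(A3) below, $u(x,t)/t$ converges to a constant $c$, the
\emph{asymptotic speed}. Their argument runs as follows. For $u_0\equiv0$, the
function $m(t)=\sup u(\cdot,t)$ is subadditive, so $m(t)/t\to c$ by Fekete's
lemma \cite{F}; they point to Barles \cite[Section 10.3]{B} for a periodic
version of this step. Most of the work lies in passing from $m(t)$ to
$u(x,t)$, because (A3) only provides a maximum point at an unknown time
$s_t\le t$. They treat $c=0$ separately, prove $s_t\ge ct/M$, improve this to
$s_t\ge ct/(c+\varepsilon)$, and bridge the remaining gap with a Lipschitz
estimate in time.

We know of no other proof of the general theorem; the later papers
\cite{GMT2,C} quote the result. Parts of \cite{GMOT} were announced in
\cite{G18,M}, whose full texts we have not consulted. According to
\cite[Subsection 5.3]{GMOT}, Giga \cite[Lemma 3.7]{G18} locates the maximum
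points of $u(\cdot,t)$ at each time in his setting, which gives more than (A3).

The point of this note is that one can always take $s_t=t$. The comparison
that gives subadditivity has a second half, which says that the solution
starting from $0$ is nondecreasing in time. The case distinction, both
estimates on $s_t$, the $\varepsilon$-argument and the Lipschitz estimate then
become unnecessary, and convergence follows from a single inequality for
$u(0,t)$. The ingredients are classical. The upper comparison is that of
\cite{B,GMOT}, monotonicity of a solution issuing from a stationary subsolution
is familiar from reaction--diffusion theory (see \cite{AW}), and the last step
is the covering argument behind Fekete's lemma, which takes one line here.

Section \ref{sec:existence} contains the whole proof. Section \ref{sec:appl}
is a supplement on checking the hypotheses. In \cite[Section 4]{GMOT} this is
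done through a global Lipschitz bound for each equation, obtained by the
Bernstein method in the case of forced mean curvature flow. We use instead one
comparison with a dilated and slowly translated solution.

\section{Existence of asymptotic speed}\label{sec:existence}
Throughout, $v$ denotes the solution to (C) with initial data $0$. The
assumptions of \cite{GMOT} are these.
\begin{itemize}
\item[(A1)] For every $T>0$, bounded subsolutions and supersolutions to (C) on
$\R^n\times[0,T]$ obey the comparison principle. For every
$u_0\in\BUC(\R^n)$, there is a continuous solution to (C) that is bounded on
each such strip.
\item[(A2)] There is a continuous increasing function
$\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ such that
$|v(x,t)-v(y,t)|\le\omega(|x-y|)$ for all $x,y\in\R^n$ and $t\ge0$.
\item[(A3)] There is $R_0>0$ such that, for every $s>0$, the function $v$
attains its maximum over $\R^n\times[0,s]$ at a point $(x_s,\tau_s)$ with
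$|x_s|\le R_0$.
\end{itemize}

\begin{thm}[{\cite[Theorem 3.3]{GMOT}}]\label{thm:main}
Assume {\rm (A1)--(A3)}. There is $c\in[0,M]$ such that, for every
$u_0\in\BUC(\R^n)$, the solution $u$ to {\rm (C)} satisfies
\begin{equation}\label{conv}
\lim_{t\to\infty}\frac{u(x,t)}{t}=c
\quad\text{locally uniformly in } x\in\R^n.
\end{equation}
\end{thm}

\begin{proof}
Since $F_*(0,0)=F^*(0,0)=0$ and $0\le f\le M$, the functions $0$ and $Mt$ are a
subsolution and a supersolution. Adding a constant to $v$ gives a solution of
the equation. Hence, by comparison,
\begin{equation}\label{basic}
0\le v\le Mt,\qquad |u-v|\le\|u_0\|_{L^\infty}.
\end{equation}
Fix $s>0$. The solution $v(\cdot,\cdot+s)$ starts between the constants $0$ and
$\sup v(\cdot,s)$, so comparison also gives
\begin{equation}\label{key}
0\le v(x,t+s)-v(x,t)\le\sup v(\cdot,s)
\quad\text{for all } x\in\R^n,\ t\ge0.
\end{equation}
In particular, $v$ is nondecreasing in time. Put $a(t):=v(0,t)$. Using (A3),
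this monotonicity and (A2), in that order, we get
\begin{equation}\label{peak}
\sup v(\cdot,s)\le v(x_s,\tau_s)\le v(x_s,s)\le a(s)+\omega(R_0).
\end{equation}
Thus $a$ increases by at most $a(s)+\omega(R_0)$ on any interval of length $s$.
As $a(0)=0$ and $[0,t]$ is covered by at most $t/s+1$ such intervals,
\begin{equation}\label{cover}
\frac{a(t)}{t}\le\Big(\frac1s+\frac1t\Big)\big(a(s)+\omega(R_0)\big)
\quad\text{for all } s,t>0.
\end{equation}
Letting $t\to\infty$ and then $s\to\infty$ yields
$\limsup_{t\to\infty}a(t)/t\le\liminf_{s\to\infty}a(s)/s$. So $a(t)/t$ has a
limit $c\in[0,M]$, which does not involve $u_0$. Now \eqref{conv} follows,
because by \eqref{basic} and (A2),
\begin{equation}\label{transfer}
|u(x,t)-a(t)|\le\|u_0\|_{L^\infty}+\omega(|x|).\qedhere
\end{equation}
\end{proof}

\begin{rem}\label{rem:lower}
Letting $t\to\infty$ in \eqref{cover} gives $a(s)\ge cs-\omega(R_0)$. With
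\eqref{transfer}, we obtain
\[
u(x,t)\ge ct-\|u_0\|_{L^\infty}-\omega(R_0)-\omega(|x|)
\quad\text{for all } x\in\R^n,\ t\ge0,
\]
whereas the proof in \cite{GMOT} leaves an error $o(t)$.
\end{rem}

\begin{rem}\label{rem:weak}
In Theorem \ref{thm:main}, (A2) may be weakened to
\begin{equation}\label{osc}
\rho_R(t):=\max_{|x|\le R}|v(x,t)-v(0,t)|=o(t)
\quad\text{as } t\to\infty, \text{ for each } R>0.
\end{equation}
Indeed, replace $\omega(R_0)$ by $\rho_{R_0}(s)$ in \eqref{peak} and
\eqref{cover}, and replace $\omega(|x|)$ by $\rho_R(t)$ in \eqref{transfer} for
$|x|\le R$. The limits are unaffected. This covers the variant (A2)$'$ of
\cite[Remark 2]{GMOT}. Conversely, \eqref{conv} implies \eqref{osc}. So under
(A1) and (A3), condition \eqref{osc} is necessary and sufficient for the
conclusion.
\end{rem}

\section{Applications}\label{sec:appl}
In this section we suppose that, for some $L,R_0>0$,
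\begin{equation}\label{f-con}
f \text{ is $L$-Lipschitz}\quad\text{and}\quad\supp f\subset B(0,R_0).
\end{equation}
We will use \eqref{basic} and \eqref{key}, which depend only on (A1).

\subsection{Checking the hypotheses by comparison}
The first lemma is \cite[Lemma 3.1]{GMOT}, proved there by penalization. A
truncation suffices.

\begin{lem}\label{lem:A3}
Assume {\rm (A1)} and \eqref{f-con}. Then {\rm (A3)} holds.
\end{lem}

\begin{proof}
Fix $s>0$ and $k>\max_{\ol B(0,R_0)\times[0,s]}v$. We claim that
$w:=\min\{v,k\}$ is a supersolution in $\R^n\times(0,s)$. Near a point where
$v<k$, it equals $v$. At a point $(x,t)$ where $v\ge k$, we have $|x|>R_0$, and
a test function touching $w$ from below also touches the constant $k$ from
below. This constant solves the equation near $(x,t)$, since $f$ vanishes
there, and the claim follows. As $w(\cdot,0)=0$, comparison gives
$v\le w\le k$ on $\R^n\times[0,s]$. Let $k$ decrease to
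$\max_{\ol B(0,R_0)\times[0,s]}v$.
\end{proof}

To obtain \eqref{osc}, we assume that there is $\alpha>0$ such that
\begin{equation}\label{scale}
F(\lambda p,\lambda^2X)\le\lambda^2F(p,X)-\alpha\lambda(1-\lambda)|p|
\end{equation}
for all $p\ne0$, $X\in\bS^n$ and $0<\lambda<1$. By taking lower limits, the
same inequality holds for $F_*$, including at $p=0$. It says that a slightly
dilated solution can be moved at a small speed and remain a subsolution, up to
a change in the source. Rescaling to gain room in a comparison argument is a
known device; see, for example, \cite{HM,KK}. Comparison with a fixed
translate, as in \cite[Proposition 3.4]{GMOT}, gives only $\rho_R(t)=O(t)$.

\begin{lem}\label{lem:osc}
Assume {\rm (A1)}, \eqref{f-con} and \eqref{scale}. Then, for $R>0$ and
$T\ge4$,
\[
\rho_R(T)\le\Big(2M+2LR_0+\frac{8LR^2}{\alpha}\Big)\sqrt T.
\]
\end{lem}

\begin{proof}
Let $y,z\in\ol B(0,R)$, $\delta:=T^{-1/2}$ and $\lambda:=1-\delta\ge1/2$. For
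$0\le t\le T$, set
\[
\xi(t):=e^{\alpha\delta(t-T)/(4R)}(y-\lambda z),\qquad
w(x,t):=v(\lambda x+\xi(t),\lambda^2t).
\]
Then $|\xi'|\le\alpha\delta/2\le\alpha\lambda(1-\lambda)$ and
$\int_0^T|\xi|\,dt\le8R^2/(\alpha\delta)$.

The change of variables is a diffeomorphism. So a test function touching $w$
from above has the form $\varphi(x,t)=\psi(\lambda x+\xi(t),\lambda^2t)$, where
$\psi$ touches $v$ from above. At the contact point, \eqref{scale} gives
\begin{align*}
\varphi_t+F_*(D\varphi,D^2\varphi)
&=\lambda^2\psi_t+\xi'\cdot D\psi+F_*(\lambda D\psi,\lambda^2D^2\psi)\\
&\le\lambda^2\big(\psi_t+F_*(D\psi,D^2\psi)\big)\\
&\le f(\lambda x+\xi(t))\le f(x)+2LR_0\delta+L|\xi(t)|.
\end{align*}
The last step uses that $f(\lambda x)=0$ unless $|x|\le2R_0$. Hence
$w-2LR_0\delta t-L\int_0^t|\xi|$ is a subsolution to (C) with initial data $0$.
Comparing it with $v$ at $(z,T)$, we find
\[
v(y,\lambda^2T)\le v(z,T)+2LR_0\delta T+\frac{8LR^2}{\alpha\delta}.
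\]
By \eqref{key} and \eqref{basic},
$v(y,T)-v(y,\lambda^2T)\le M(1-\lambda^2)T\le2M\delta T$. Adding the two
inequalities proves the lemma, as $y$ and $z$ are arbitrary.
\end{proof}

The two lemmas and Remark \ref{rem:weak} give the following.

\begin{cor}\label{cor}
Under {\rm (A1)}, \eqref{f-con} and \eqref{scale}, the conclusion of Theorem
{\rm\ref{thm:main}} holds.
\end{cor}

\subsection{Three spreading laws}
We check \eqref{scale} for the three laws of normal velocity $V$ considered in
\cite[Section 4]{GMOT}. For these operators, (A1) is the standard
well-posedness theory \cite{CIL,G06}. Below, $\nu$ is the outer unit normal,
$\kappa$ is the mean curvature, and $b(p):=I_n-p\otimes p/|p|^2$.

\smallskip
\noindent\emph{Forced mean curvature flow.} For $V=\kappa+1$, we have
$F(p,X)=-\tr(b(p)X)-|p|$, and \eqref{scale} is an equality with $\alpha=1$.

\smallskip
\noindent\emph{First-order motion.} For $V=g(\nu)$, with $g$ positive and
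continuous on the unit sphere, we have $F(p)=-g(-p/|p|)|p|$. Since
$F(\lambda p)=\lambda^2F(p)+\lambda(1-\lambda)F(p)$, condition \eqref{scale}
holds with $\alpha=\min g$. (The general coercive Hamiltonians allowed in
\cite[Subsection 4.1]{GMOT} need not satisfy \eqref{scale}. For them, (A2) is
the usual consequence of coercivity, and Theorem \ref{thm:main} applies
directly.)

\smallskip
\noindent\emph{Truncated inverse mean curvature flow.} Here
\[
F(p,X)=-\frac{|p|}{\chi\big(-\tr(b(p)X)/|p|\big)},\qquad
\chi(r):=\min\{\max\{r,\Lambda_1\},\Lambda_2\},
\]
with $0<\Lambda_1<\Lambda_2$. Since $0<\chi(\lambda r)\le\chi(r)\le\Lambda_2$
for every $r\in\R$, we have $F(\lambda p,\lambda^2X)\le\lambda F(p,X)$ and
$F(p,X)\le-|p|/\Lambda_2$. Thus \eqref{scale} holds with $\alpha=1/\Lambda_2$.

\section{Conclusion}
Theorem \ref{thm:main} follows from the two halves of \eqref{key}. The lower
half moves the maximum in (A3) to the final time, and the upper half then
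bounds every increment of $v(0,\cdot)$. For the three spreading laws above,
comparison also supplies the remaining hypotheses. Lemma \ref{lem:osc} is
weaker than the global Lipschitz bounds of \cite{GMOT}, and it does not give
the bounded error of Remark \ref{rem:lower}, but it is enough for the existence
of the asymptotic speed.

\end{document}
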